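\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Dint}{\int\! d^4\theta\,}
\newcommand{\Fint}{\int\! d^2\theta\,}
\newcommand{\Db}{\bar{\mathcal D}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\cc}{\mathrm{c.c.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Gaugino Condensates and Chiral-Linear Duality\\
without an Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiral-linear duality is known to survive the breaking of the Peccei-Quinn
symmetry by a superpotential, provided that the symmetry remains an isometry of
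the K\"ahler metric. We remove this proviso. For any real-analytic K\"ahler
potential $K(S,\bar S)$ and any superpotential, we construct an exact, local and
manifestly supersymmetric dual lagrangian for one real superfield $V$, which
contains a massive three-form. A dual exists near every point of field space
except a supersymmetric vacuum with massless $S$. The construction replaces the
Legendre transform of $K$ by an envelope of harmonic functions. The lagrangians
so obtained are precisely the non-degenerate functions of $V$ and
$U=-\frac14\Db^2V$ which are harmonic in $U$. We give in closed form the dual of
a two-condensate model whose metric has no Killing vector, and we extend the
duality to several axions, to matter couplings and to supergravity.
\end{abstract}

\section{Introduction}

The string dilaton can be placed either in a linear superfield $L$, together
with an antisymmetric tensor, or in a chiral superfield $S$, together with an
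axion $\Im s$ \cite{linear}. The textbook transformation between the two
requires the action to depend on $S$ only through $S+\bar S$ \cite{GGRS}. It
thus rests on the Peccei-Quinn (PQ) symmetry
\beq
\label{PQ}
S\longrightarrow S+i\alpha ,\qquad \alpha\ \text{real},
\eeq
which non-perturbative effects break.

Burgess, Derendinger, Quevedo and Quir\'os \cite{BDQQ}, and Bin\'etruy, Gaillard
and Taylor \cite{BGT}, showed that the duality nevertheless survives gaugino
condensation. The linear superfield is replaced by an unconstrained real
superfield $V$, the multiplet of a three-form \cite{Gates}, and a massive axion
becomes a massive three-form. This result has since been extended in several
directions. Giedt and Nelson \cite{GN} treated an arbitrary superpotential
$W(S)$ with $K=K(S+\bar S)$, and Dvali \cite{Dvali} a canonically normalized
bosonic axion with an arbitrary potential. Groh, Louis and Sommerfeld \cite{GLS}
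dualized sigma models of massive three-form multiplets. Supergravity versions
are given in refs.~\cite{BGT,BGW,LMMS}, and a recent application to
super-Yang-Mills theory in ref.~\cite{Gu}.

In all of these works the scalar dual to the form field is absent from the
kinetic metric: the potential may violate (\ref{PQ}), but the metric may not.
Dualities which need no isometry are known, such as that with the complex linear
superfield \cite{GGRS}, or those which trade auxiliary fields for four-form
field strengths \cite{FLMS}. They leave the propagating axion as a scalar.

The isometry is not a stable assumption, even in the several-condensate model of
ref.~\cite{BDQQ}. The one-loop K\"ahler potential contains a term proportional
to $|W_{SS}|^2/K_{S\bar S}^2$ \cite{GN}, and this depends on $\Im S$ as soon as
$W$ contains two different exponentials. Instantons can also contribute to $K$
directly. One must therefore ask whether the three-form description exists only
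as long as such terms are neglected.

We show here that no isometry is needed. Our results are the following.
\begin{enumerate}
\item[(a)] A theory of one chiral superfield, with any real-analytic
$K(S,\bar S)$ and any $W(S)$, is dual to a theory of one real superfield near
every point where $W_S$ and $W_{SS}$ do not both vanish.
\item[(b)] The dual lagrangian is $\Dint\cF(V,U,\bar U)$, with
$U=-\frac14\Db^2V$ and $\cF_{U\bar U}=0$. Conversely, every non-degenerate
lagrangian of this form is dual to an ordinary two-derivative theory of one
chiral superfield.
\item[(c)] In global supersymmetry or supergravity, any set of gauge-singlet
chiral superfields $S^i$ can be traded for as many real superfields. The only
points excluded are those where all auxiliary fields vanish and the matrix
$W_{ij}$ is singular.
\end{enumerate}
No expansion in derivatives or in the size of the PQ breaking is made. The
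statements are local in field space. This cannot be avoided, since with several
condensates the dual lagrangian has several branches even when (\ref{PQ}) is an
isometry.

We begin with a single dilaton in global supersymmetry, proving (a) in section~2
and (b) in section~3. Section~4 checks the duality in components, section~5
applies it to several condensates, and section~6 proves (c).

\section{Duality}

We use the conventions of ref.~\cite{WB}, drop total derivatives, and denote
partial derivatives by subscripts. All functions are real-analytic. The words
`near a point' restrict the values of the lowest components of the superfields
involved, not their spacetime derivatives. The chiral theory is
\beq
\label{Lchiral}
\cL_{chiral}=\Dint K(S,\bar S)+\Big(\Fint W(S)+\hc\Big),\qquad K_{S\bar S}>0 .
\eeq

When $K=K(S+\bar S)$ one introduces a real superfield $V$ and replaces $K$ by
$\Phi(V)-V(S+\bar S)$, where $\Phi$ is the Legendre transform of $K$. The
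property of this expression which we shall keep is that it gives $S$ no kinetic
term. This only requires it to be harmonic in $S$. We therefore consider
\beq
\label{L1}
\cL_1=\Dint\big[f(V,S)+\bar f(V,\bar S)\big]+\Big(\Fint W(S)+\hc\Big),
\eeq
with $f$ holomorphic in $S$. We show first that $f$ can always be chosen so that
the elimination of $V$ gives (\ref{Lchiral}), and then that $S$ can be
eliminated algebraically instead.

Choose any real function $\ell(S,\bar S)$ with $\ell_S\neq0$, for instance
$S+\bar S$. We call its level curves leaves. Being analytic, $K$ and $\ell$
extend to holomorphic functions of two independent arguments. By the implicit
function theorem, the equation $\ell(S,\sigma)=V$ defines a function
$\sigma(V,S)$, holomorphic in $S$, which equals $\bar S$ on the leaf
$\ell=V$.\footnote{This is the Schwarz function of the leaf \cite{Davis}. The
continuation of a K\"ahler potential to independent arguments goes back to
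Calabi \cite{Calabi}. It also underlies the complex Legendre transform of
ref.~\cite{BCKR}, which is a different operation, mapping K\"ahler potentials to
K\"ahler potentials.} Pick a point $S_0(V)$ on each leaf, analytically in $V$,
and define
\beq
\label{fdef}
f(V,S)=\tfrac12K(S_0,\bar S_0)
+\int_{S_0}^{S}d\zeta\;K_S\big(\zeta,\sigma(V,\zeta)\big).
\eeq
On the leaf we have $f_S=K_S$. Hence $d(f+\bar f)=dK$ along the leaf, and
$f+\bar f$ agrees with $K$ at $S_0$. This gives two identities in $S$ and
$\bar S$:
\beq
\label{contact}
f_S(\ell,S)=K_S,\qquad f(\ell,S)+\bar f(\ell,\bar S)=K .
\eeq
Differentiating the second with respect to $S$ and subtracting the first gives
$(f_V+\bar f_V)\ell_S=0$, so that
\beq
\label{Veq}
f_V+\bar f_V=0\qquad\text{at }V=\ell(S,\bar S).
\eeq
Now set $A=-(f_{VV}+\bar f_{VV})$. The $S$ derivative of (\ref{Veq}) and the
$\bar S$ derivative of the first equation (\ref{contact}) give
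\beq
\label{metric}
f_{VS}=A\,\ell_S,\qquad
K_{S\bar S}=f_{VS}\,\ell_{\bar S}=A|\ell_S|^2=\frac{|f_{VS}|^2}{A}.
\eeq
In particular $A>0$ and $f_{VS}\ne0$.

Equation (\ref{Veq}) is the equation of motion of $V$ in (\ref{L1}). Since
$A\neq0$, its solution $V=\ell(S,\bar S)$ is locally unique, and by
(\ref{contact}) its substitution returns (\ref{Lchiral}). Thus $K$ is the
envelope of the harmonic functions $f+\bar f$, just as a convex function is the
envelope of its tangent lines.

The argument can be reversed. Let $f$ be any function with $A>0$ and
$f_{VS}\ne0$ at a point where $\Re f_V=0$. Then (\ref{Veq}) defines $\ell$, the
second equation (\ref{contact}) defines $K$, and the first follows by
differentiation. So does (\ref{metric}), which shows that $K_{S\bar S}>0$.

To eliminate $S$, define $U=-\frac14\Db^2V$ and, for a complex constant $\zeta$,
\beq
\label{Pdef}
P(\zeta)=W(\zeta)-\tfrac14\Db^2f(V,\zeta)
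=W(\zeta)+Uf_V(V,\zeta)-\tfrac14(\Db V)^2f_{VV}(V,\zeta).
\eeq
The first form shows that $P(\zeta)$ is a chiral superfield for every $\zeta$.
Because $\Db$ annihilates $S$, we have
\beq
\cL_1=\Fint P(S)+\hc
\eeq
The equation of motion of $S$ is $P'(S)=0$, and {\it it contains no derivative
of $S$}. Up to a nilpotent term it reads
\beq
\label{Seq}
W_S+Uf_{VS}=0 .
\eeq
Consider a solution of (\ref{Veq}) and (\ref{Seq}) at which
\beq
\label{Hdef}
H\equiv W_{SS}+Uf_{VSS}=W_{SS}-W_S\,\frac{f_{VSS}}{f_{VS}}\neq0 .
\eeq
Near it, $P'(S)=0$ has a unique solution $\hat S$, a function of $V$, $U$ and
$(\Db V)^2$.

We must check that $\hat S$ is chiral for {\it arbitrary} $V$, since otherwise
the equation would conceal a constraint on $V$. Apply $\Db_{\dot\alpha}$ to
$P'(\hat S)=0$. As $P'(\zeta)$ is chiral at fixed $\zeta$, only one term
survives:
\beq
\label{chirality}
P''(\hat S)\,\Db_{\dot\alpha}\hat S=0 .
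\eeq
The superfield $P''(\hat S)$ is invertible by (\ref{Hdef}), so $\hat S$ is
chiral off shell. The dual theory is
\beq
\label{Llin0}
\cL_{linear}=\Fint P(\hat S)+\hc
\eeq
Both (\ref{Lchiral}) and (\ref{Llin0}) follow from (\ref{L1}) by solving one
superfield's own algebraic equation. They are therefore equivalent, and the maps
$V=\ell(S,\bar S)$ and $S=\hat S$ are mutually inverse on their solutions.

It remains to satisfy (\ref{Hdef}) at a given point. If $W_S=0$ there, then
$H=W_{SS}$ for every $\ell$. Suppose instead that $W_S\ne0$, and label the leaf
through the point by $\ell=0$. Replace $\ell$ by $\lambda\ell$, with
$\lambda(S,\bar S)>0$. By (\ref{metric}), this divides $f_{VS}$ by $\lambda$ on
that leaf. Since $f_{VS}$ is holomorphic, its $S$ derivative can be computed
along the leaf $S(t)$, and we find
\beq
H\longrightarrow H+W_S\,\frac{d\log\lambda/dt}{dS/dt}.
\eeq
A suitable $\lambda$ makes $H$ non-zero. This proves (a).

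\section{Effective Actions}

The dual lagrangian can be written without spinor derivatives of $V$. Let
$s(V,U)$ be the solution of (\ref{Seq}), and define
\beq
\label{Gdef}
G(V,U)=\big[W(S)+Uf_V(V,S)\big]_{S=s(V,U)} .
\eeq
The bracket is stationary in $S$, and $s_U=-f_{VS}/H$. Therefore
\beq
\label{Gder}
G_U=f_V,\qquad G_V=Uf_{VV},\qquad G_{UU}=-f_{VS}^2/H .
\eeq
Since the square of $(\Db V)^2$ vanishes, the following expressions are exact:
\beq
\label{Shat}
\hat S=s+\frac{f_{VVS}}{4H}\,(\Db V)^2,\qquad
P(\hat S)=G-\tfrac14(\Db V)^2f_{VV},
\eeq
where all functions are evaluated at $S=s(V,U)$. Now introduce
\beq
\label{hdef}
h(V,U)=\frac1U\int^VdV'\,\big[G(V',U)-w_0\big],
\eeq
with a fixed lower limit and a constant $w_0$. If the region considered contains
$U=0$, then $s(V,0)$ is a non-degenerate critical point $s_*$ of $W$,
independent of $V$. We then take $w_0=W(s_*)$, which makes $h$ regular at $U=0$.
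Otherwise $w_0$ is arbitrary. By (\ref{Gder}) we have $h_{VV}=f_{VV}$, and since
$U$ is chiral,
$$
-\tfrac14\Db^2h=Uh_V-\tfrac14(\Db V)^2h_{VV}=P(\hat S)-w_0 .
$$
The constant drops out of the chiral integral, leaving
\beq
\label{Llin}
\cL_{linear}=\Dint\big[h(V,U)+\bar h(V,\bar U)\big],\qquad U=-\tfrac14\Db^2V .
\eeq
As in ref.~\cite{BDQQ}, the antisymmetric tensor is displayed by writing $V+L$
in place of $V$. This leaves $U$ unchanged, and $L$ is the St\"uckelberg
superfield for the gauge invariance of the three-form.

For $K=K(S+\bar S)$ we may take $f=\frac12\Phi(V)-VS$. Then
$G=\frac12U\Phi'+w(U)$, where $w(U)$ is the stationary value of $W(S)-SU$, and
(\ref{Llin}) reduces to the form used in ref.~\cite{BGT},
\beq
\label{old}
\Dint\Phi(V)+\Big(\Fint w(U)+\hc\Big).
\eeq
In (\ref{Llin}) the axion dependence of $K$ appears as a mixing of $V$ and $U$
in $h$.

We now prove the converse. Let $\cF(V,U,\bar U)$ be real and satisfy
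$\cF_{U\bar U}=0$, so that locally $\cF=h+\bar h$ with $h$ holomorphic in $U$.
This includes any superpotential $w(U)$, through a term $V[w(U)-w_0]/U$ in $h$.
Put $G=Uh_V$. The bosonic part of the lowest component of the $V$ equation is
$\Re G_U=0$. We call $\cF$ non-degenerate at a point $(V_0,U_0)$ of this surface
if
\beq
\label{nondeg}
\cF_{VV}<0,\qquad G_{UU}\neq0 .
\eeq
By (\ref{metric}) and (\ref{Gder}), our duals have both properties.

Given such an $\cF$, define $Q=G-UG_U=-U^2h_{VU}$, which obeys $Q_U=-UG_{UU}$.
Then set
\beq
\begin{array}{lll}
s(V,U)=Q, & W(S)=S, & \text{if } U_0\ne0,\\[1mm]
s(V,U)=U\sqrt{-2h_{VU}},\qquad & W(S)=\frac12S^2,\qquad & \text{if } U_0=0 .
\end{array}
\eeq
In the second case $2h_{VU}=G_{UU}\ne0$ at the point, so the root is analytic.
In both cases $W(s)=Q$ and $s_U\ne0$. We can therefore use $S=s(V,U)$ as a
variable in place of $U$, and define $f$ by integrating
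\beq
f_V\big(V,s(V,U)\big)=G_U(V,U)
\eeq
in $V$ at fixed $S$. The $U$ derivative of this equation is
$f_{VS}s_U=G_{UU}$, so $f_{VS}\ne0$. The $U$ derivative of $W(s)=Q$ then gives
(\ref{Seq}), and one more derivative gives $Hs_U=-f_{VS}$, so $H\neq0$. Moreover
$W+Uf_V=Q+UG_U=G$, which is (\ref{Gdef}).

Eliminating $S$ from (\ref{L1}) thus returns $h$, up to a function of $U$ alone,
which has no $D$-term. On the other hand $A=-\cF_{VV}>0$ by (\ref{Gder}), so $V$
can be eliminated instead, and the result is a theory of the form
(\ref{Lchiral}). This proves (b).

The conclusion may seem to conflict with a familiar argument. Any
$\cF(V,U,\bar U)$ can be dualized by means of two chiral superfields $T$ and
$Y$, using
$$
\Dint\big[\cF(V,Y,\bar Y)-V(T+\bar T)\big]+\Big(\Fint TY+\hc\Big).
$$
Eliminating $V$ gives a K\"ahler metric,
\beq
\label{twofield}
\cF_{Y\bar Y}|dY|^2-\cF_{VV}^{-1}\,|dT-\cF_{VY}dY|^2 ,
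\eeq
which is always invariant under shifts of $\Im T$. For $\cF_{U\bar U}>0$, as in
refs.~\cite{BDQQ,GLS}, two multiplets propagate and this is a true isometry. For
$\cF_{U\bar U}=0$, however, (\ref{twofield}) has rank one and an auxiliary
multiplet must still be removed. The one that remains is $\hat S$. By
(\ref{Shat}) it is in general not a holomorphic function of $T$ and $Y$, and it
need not inherit the isometry. Section~5 gives an example where it does not.

\section{Component Expressions}

The component form gives a direct check of the duality and shows what becomes of
the axion. Keeping only bosons, we write
\beq
V=c+\theta\theta\,\bar u+\bar\theta\bar\theta\,u
+\theta\sigma^\mu\bar\theta\,v_\mu
+\theta\theta\bar\theta\bar\theta\,\big(d-\tfrac14\Box c\big),
\eeq
where $v_\mu$ is the Hodge dual of the three-form. In chiral coordinates
$S=s+\theta\theta F$, while the last two coefficients of $V$ become
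$v_\mu-i\partial_\mu c$ and $d+\frac i2\partial\!\cdot\!v$. The $D$-term of $f$
is then
$$
f_V\big(d+\tfrac i2\partial\!\cdot\!v\big)+f_{VS}\,uF
+f_{VV}\big[u\bar u-\tfrac14(v-i\partial c)^2\big].
$$
With the notation
\beq
\vartheta=-\Im f_V,\qquad f_{VV}=-\tfrac12(A+iB),
\eeq
the bosonic part of (\ref{L1}) is
\beq
\label{L1bos}
\begin{aligned}
\cL_{1,bos.}={}&2d\,\Re f_V+\big[F(W_S+uf_{VS})+\cc\big]-Au\bar u\\
&+\vartheta\,\partial\!\cdot\!v+\tfrac14A\big[v^2-(\partial c)^2\big]
+\tfrac12B\,v\!\cdot\!\partial c .
\end{aligned}
\eeq
Both $F$ and $d$ are Lagrange multipliers. The first sets $s=s(c,u)$, which
gives the component form of (\ref{Llin}). The second places $s$ on the leaf
$\ell=c$, where $f_V=-i\vartheta$. Differentiating this relation gives
\beq
\label{ds}
f_{VS}\,\partial_\mu s=\tfrac12A\,\partial_\mu c
-i\big(\partial_\mu\vartheta-\tfrac12B\,\partial_\mu c\big),
\eeq
so $c$ and $\vartheta$ are good coordinates on the $s$ plane. We are left with
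\beq
\label{Lbos}
\cL_{bos.}=\vartheta\,\partial\!\cdot\!v+\tfrac14A\big[v^2-(\partial c)^2\big]
+\tfrac12B\,v\!\cdot\!\partial c-\cV ,
\eeq
where $A$, $B$ and $\cV$ are functions of $c$ and $\vartheta$. By (\ref{metric})
and (\ref{Seq}), the potential is that of the chiral theory:
\beq
\label{pot}
\cV=Au\bar u=|W_S|^2/K_{S\bar S}.
\eeq

The equation of $v_\mu$ is $Av_\mu=2\partial_\mu\vartheta-B\partial_\mu c$.
Substituting it, and using (\ref{ds}) and (\ref{metric}), we obtain
$$
-\tfrac14A(\partial c)^2
-\frac1A\big(\partial\vartheta-\tfrac12B\,\partial c\big)^2-\cV
=-K_{S\bar S}\,\partial^\mu s\,\partial_\mu\bar s-\cV ,
$$
which is the bosonic part of (\ref{Lchiral}).

Alternatively, we may eliminate $\vartheta$, which enters (\ref{Lbos}) without
derivatives, as in the De Donder-Weyl first-order form of a scalar theory. Its
equation is
\beq
\label{bianchi}
\partial\!\cdot\!v=\cV_\vartheta
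-\tfrac14A_\vartheta\big[v^2-(\partial c)^2\big]
-\tfrac12B_\vartheta\,v\!\cdot\!\partial c .
\eeq
If the PQ symmetry is exact and the leaves are its orbits, the right-hand side
vanishes and (\ref{bianchi}) is the Bianchi identity of the antisymmetric
tensor. The first term on the right is the mass mechanism of
refs.~\cite{BDQQ,BGT,GN}. The other two account for the breaking of the
isometry. Near a vacuum with $\cV_{\vartheta\vartheta}\ne0$,
eq.~(\ref{bianchi}) determines $\vartheta$ algebraically and leaves a local
lagrangian for $c$ and $v_\mu$ alone.

By (\ref{pot}), the supersymmetric vacua are the points with $u=0$. Expand
around one of them, and put $\eta=\delta\vartheta-\frac12B\,\delta c$. Equation
(\ref{ds}) gives $\cV=m^2(\frac14A\,\delta c^2+\eta^2/A)$ to second order, with
\beq
\label{mass}
m=|W_{SS}|/K_{S\bar S}=A/|G_{UU}| .
\eeq
The first and third terms of (\ref{Lbos}) combine into
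$\eta\,\partial\!\cdot\!v$. Eliminating $\eta$, we find
\beq
\cL_{bos.}^{(2)}=\frac A4\Big[\frac{(\partial\!\cdot\!v)^2}{m^2}+v^2
-(\partial\,\delta c)^2-m^2\delta c^2\Big].
\eeq
This describes a real scalar and a three-form, both of mass $m$.

We also note that neither elimination produces a field-dependent determinant,
when performed as an integral at each spacetime point on the chosen branch. In
the integral over $S$, the field $F$ gives a delta function with jacobian
$|P''|^{-2}$, and the fermion gives $|P''|^2$. In the integral over $V$, the
fields $d$, $u$ and $v_\mu$ give $A^{-1}$, $A^{-1}$ and $A^{-2}$. The four
highest fermionic components are Lagrange multipliers and give $A^4$. This
counting is formal, as we have not specified a regulator, and (a)--(c) do not
rely on it.

\section{Several condensates}

For a product of condensing gauge groups, the superpotential used in
ref.~\cite{BDQQ} is a sum of Veneziano-Yankielowicz terms \cite{VY},
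\beq
\label{VY}
W=\sum_a\beta_aU_a\log\big(U_ae^{b_aS}/M^3\big),
\eeq
where $U_a$ describes the $a$-th condensate and $\beta_a$, $b_a$ are positive
constants. Eliminating the $U_a$ gives the racetrack superpotential
\cite{Krasnikov}
\beq
\label{race}
W=\sum_aw_ae^{-b_aS}.
\eeq
We allow arbitrary constants $w_a$, and return to propagating $U_a$ at the end
of section~6.

Let $x=S+\bar S$. Since $e^{-b_1S-b_2\bar S}=e^{-b_2x}e^{-(b_1-b_2)S}$, the
one-loop term mentioned in the introduction and any finite sum of instanton
corrections are of the form
\beq
\label{Kinst}
K=K_0(x)+\sum_{q>0}\big[k_q(x)e^{-qS}+\cc\big].
\eeq
Take as leaves the lines $x=X$, so that $\sigma=X-S$, and label them by
$V=-K_0'(X)$. This is allowed because $K_0''$, the average of $K_{S\bar S}$ over
$\Im S$, is positive. The integral (\ref{fdef}) is now elementary. Up to an
imaginary function of $V$, which cancels in (\ref{L1}), it gives
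\beq
\label{finst}
f=\tfrac12\Phi(V)-VS+\sum_{q>0}\Big[\Big(k_q-\frac{k_q'}q\Big)e^{-qS}
+\frac{\bar k_q'}q\,e^{q(S-X)}\Big].
\eeq
Here $\Phi=K_0+VX$, and $K_0$, $k_q$ are evaluated at $X(V)$. Both conditions
(\ref{contact}) are readily checked by setting $X=S+\bar S$.

This $f$ is defined for all values of the axion. If $K$ is periodic under
$S\to S+i\tau$, then $f\to f-i\tau V$, so that (\ref{L1}) keeps the periodicity
of the chiral theory and $\vartheta$ shifts by exactly $\tau$. For two
condensates with $b_1\ne b_2$, the function $H$ equals
$(b_1-b_2)b_1w_1e^{-b_1S}\ne0$ at every supersymmetric vacuum. Being analytic,
it then vanishes at most on a proper analytic subset of any connected field
space containing such a vacuum. The one choice (\ref{finst}) provides the dual
everywhere else.

Write the sum in (\ref{finst}) as $\sum_rg_r(V)e^{-rS}$, with $r=\pm q$.
Equation (\ref{Gdef}) becomes
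\beq
\label{Grace}
G=\tfrac12U\Phi'(V)+\Big[\sum_aw_ae^{-b_aS}+U\sum_rg_r'(V)e^{-rS}-US
\Big]_{\text{stationary in }S}.
\eeq
The corrections to $K$ therefore enter the dual theory like additional
condensates, with coefficients $Ug_r'(V)$.

As an example which can be solved completely, put $y=e^{-qS}$ and take, in units
of the cutoff,
\beq
\label{model}
K=N\log\frac Nx,\qquad N=1+\epsilon(y+\bar y),\qquad W=w_1y+w_2y^2 ,
\eeq
with $\epsilon$ real. For $\epsilon=0$ this is the tree-level dilaton with two
condensates. Here it is simplest to use the leaves $\ell=N/x$, for which
\beq
f=\big(\tfrac12+\epsilon y\big)\log V-VS .
\eeq
Indeed $f+\bar f=N\log V-Vx$ is stationary at $V=N/x$, and its value there
differs from $K$ by the harmonic function $N$. From (\ref{metric}),
\beq
A=\frac N{V^2},\qquad K_{S\bar S}=\frac{|N+q\epsilon xy|^2}{Nx^2},
\eeq
and the metric is positive at large $x$.

For $\epsilon\ne0$ this metric has no Killing vector, so no change of variables
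brings the model to the form $K(S+\bar S)$. To see this, consider the laplacian
$\Delta=K_{S\bar S}^{-1}\partial_S\partial_{\bar S}$ and the function
$\cR=\Delta\log K_{S\bar S}$, which is proportional to the curvature. Put $t=qx$
and $\rho=\epsilon(y+\bar y)=2\epsilon e^{-t/2}\cos(q\Im S)$. Up to terms of
order $e^{-t}$ times powers of $t$,
$$
K_{S\bar S}=\frac{1+(1+t)\rho}{x^2},\qquad
\cR=2-(t^2+2t+2)\rho,\qquad \Delta\cR=2t^3\rho .
$$
Consequently, up to terms of order $e^{-3t/2}$ times powers of $t$,
\beq
d\cR\wedge d\Delta\cR=2t^2(t^2+4t+6)\,\rho\,dt\wedge d\rho .
\eeq
This analytic two-form is not identically zero, so it is non-zero on a dense
open set. A Killing vector annihilates both $\cR$ and $\Delta\cR$, and must
therefore vanish.

The dual nevertheless has a closed form. With $\tilde w=w_1+\epsilon U/V$,
eq.~(\ref{Seq}) is the quadratic equation $2w_2y^2+\tilde wy+U/q=0$, whose roots
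are
\beq
y_\pm=-\frac{\tilde w}{4w_2}
\Bigg[1\pm\sqrt{1-\frac{8w_2U}{q\tilde w^2}}\,\Bigg].
\eeq
Equations (\ref{Llin0}) and (\ref{Shat}) then give, exactly in $\epsilon$,
\beq
\label{Lmodel}
\cL_{linear}=\Fint\Big[\frac U{2V}+\frac{\tilde wy_\pm}2
+\frac Uq\Big(\log y_\pm-\frac12\Big)
+\frac{1+2\epsilon y_\pm}{8V^2}\,(\Db V)^2\Big]+\hc
\eeq
The first three terms are $G$. On the lower branch $y_-\simeq-U/(qw_1)$ for
small $U$. This yields a $U\log U$ term and describes the runaway region. The
upper branch contains the supersymmetric vacuum, at $U=0$ and $y_*=-w_1/(2w_2)$,
which lies at weak coupling if $|w_1|\ll|w_2|$. There
$G_{UU}=-(1+q\epsilon y_*/V)^2/(2q^2w_2y_*^2)$, and the mass of the three-form
is
\beq
m=\frac A{|G_{UU}|}=\frac{2q^2|w_2y_*^2|\,Nx^2}{|N+q\epsilon xy_*|^2}.
\eeq
This is the value of $|W_{SS}|/K_{S\bar S}$ in the chiral theory (\ref{model}).

\section{Several axions and supergravity}

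We now dualize $n$ gauge-singlet chiral superfields $S^i$ into $n$ real
superfields $V^I$, leaving other chiral superfields $z^m$ untouched. Gauge
kinetic terms are included by treating ${\rm Tr}(W^\alpha W_\alpha)$ as one more
chiral argument of the superpotential. The supergravity lagrangian is \cite{WB}
\beq
\label{sugra}
\cL=\int d^2\Theta\,2\mathcal E\Big[-\tfrac18(\Db^2-8R)\,\cK+W\Big]+\hc,
\qquad \cK=-3e^{-K/3},
\eeq
where $R$ is the chiral curvature superfield. For global supersymmetry, set
$R=0$, $2\mathcal E=1$ and $\cK=K$. We need $\det\cK_{i\bar\jmath}\neq0$. In the
global case this follows from the positivity of the metric. In supergravity it
holds near any given point once a K\"ahler transformation has set $K_i=0$ there.

The construction of $f$ involves one new condition. At fixed $z$, consider the
symplectic form $\omega=i\cK_{i\bar\jmath}\,dS^i\wedge d\bar S^j$. We choose $n$
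real functions $\ell^I(S,\bar S,z,\bar z)$ such that
\beq
\label{lagr}
\det\ell^I_i\neq0,\qquad \omega=0\ \text{ on the leaves }\ell^I=\text{const}.
\eeq
The second condition, empty for $n=1$, says that the leaves are Lagrangian. The
first says that their tangent planes contain no complex line. The real span of a
basis diagonalizing $\cK_{i\bar\jmath}$ is a plane with both properties. By
Darboux's theorem, which holds for analytic forms depending on parameters, any
such plane is tangent to a leaf of a local family obeying (\ref{lagr}).

Define $\sigma^j(V,S)$ by $\ell^I(S,\sigma)=V^I$, with $z$ as a parameter, and
consider at fixed $V$ the holomorphic one-form
\beq
\gamma=\cK_i\big(S,\sigma(V,S)\big)\,dS^i .
\eeq
It restricts to $\cK_i(S,\bar S)\,dS^i$ on the leaf, so $d\gamma$ restricts to
$i\omega=0$. The tangent vectors of the leaf span $\mathbb C^n$ over the complex
numbers. Hence the coefficients of the holomorphic two-form $d\gamma$ vanish on
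the leaf, together with all their derivatives, and so $d\gamma=0$. We can then
define $f=\frac12\cK(S_0,\bar S_0)+\int_{S_0}^S\gamma$, as in (\ref{fdef}). The
differentiations of section~2 give, at $V^I=\ell^I$,
\beq
\label{multi}
f+\bar f=\cK,\quad f_i=\cK_i,\quad f_I+\bar f_I=0,\quad
f_{Ii}=A_{IJ}\ell^J_i,\quad \cK_{i\bar\jmath}=f_{Ii}\,\ell^I_{\bar\jmath},
\eeq
where $f_I=\partial f/\partial V^I$ and $A_{IJ}=-(f_{IJ}+\bar f_{IJ})$. The
matrices $f_{Ii}$ and $A_{IJ}$ are thus invertible. If we replace $\cK$ by
$f+\bar f$ in (\ref{sugra}), the elimination of the $V^I$ restores the original
theory.

The $D$-term of a complex scalar superfield can be written as either a chiral or
an antichiral integral. Choosing the first for $f$ and the second for $\bar f$,
the lagrangian becomes $\int d^2\Theta\,2\mathcal E\,P(S)+\hc$, with
\beq
\label{Pgen}
\begin{aligned}
P(\zeta)&=W(\zeta,z)-\tfrac14(\Db^2-8R)f(V,\zeta,z,\bar z)\\
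&=W+2Rf-\tfrac14f_M\,\Db^2Z^M-\tfrac14f_{MN}\,\Db Z^M\Db Z^N .
\end{aligned}
\eeq
Here $Z^M=(V^I,\bar z^m)$ are the non-chiral arguments of $f$. Once again
$P(\zeta)$ is chiral for constant $\zeta^i$, and the equations $P_i(S)=0$ are
algebraic in $S$. They have a locally unique solution $\hat S^i$ if the matrix
\beq
\label{Hgen}
H_{ij}=W_{ij}+2Rf_{ij}+u^If_{Iij}+\bar F^{m}f_{\bar mij}
\eeq
is invertible. In this formula $u^I$, $\bar F^m$ and $R$ stand for the lowest
components of $-\frac14\Db^2V^I$, $-\frac14\Db^2\bar z^m$ and $R$. The argument
(\ref{chirality}) shows that $\hat S^i$ is chiral off shell, and the dual theory
is
\beq
\label{Lgen}
\cL_{linear}=\int d^2\Theta\,2\mathcal E\,P(\hat S)+\hc
\eeq

To finish the proof of (c), take the field values of a bosonic solution at one
spacetime point. There
$u^I=\ell^I_{\bar\jmath}\bar F^j+\ell^I_{\bar m}\bar F^m$. We must choose the
leaves so that $\det H\neq0$, and there are three cases.

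Suppose first that some $F^i$ or $F^m$ is non-zero. Adding a real-linear
function of $z$ to $\ell^I$ if necessary, we may assume that $u\ne0$. Put
$\vartheta_I=-\Im f_I(\ell,S)$. By (\ref{multi}), at fixed $z$ we have
$\cK_i\,dS^i=df+i\vartheta_I\,d\ell^I$, and therefore
$\omega=d\vartheta_I\wedge d\ell^I$. Shifting $\ell^I$ by constants, and $f$ by
an imaginary linear function of $V$, we set $\ell=\vartheta=0$ at the point. For
real constants $t_I$, the canonical transformation
\beq
\vartheta'_I=\vartheta_I+\tfrac12t_I\sum_J\vartheta_J^2,\qquad
\ell^J=\ell'^I\,\frac{\partial\vartheta'_I}{\partial\vartheta_J}
\eeq
gives new functions $\ell'^I$ obeying (\ref{lagr}). It preserves the leaves
$\ell=0$, and hence $f_{ij}$ and $f_{\bar mij}$ at $V=0$. It also preserves
$d\ell^I$ at the point, and hence $u^I$. The last equation (\ref{multi}) gives
$f'_{Ii}=f_{Ii}+it_I\sum_Jf_Jf_{Ji}$ on the leaf $\ell=0$, and by holomorphy for
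all nearby $S$ at $V=0$. Since $f_J=0$ at the point,
\beq
H'_{ij}=H_{ij}+i\,(t_Iu^I)\sum_Jf_{Ji}f_{Jj}.
\eeq
The last matrix is invertible. So $\det H'$ is a polynomial of degree $n$ in
$t_Iu^I$, and it is non-zero for generic $t_I$.

Suppose next that all $F$'s vanish but $R\neq0$, as in a supersymmetric
anti-de~Sitter vacuum. Then
$H_{ij}=W_{ij}+2R\,(\cK_{ij}+\cK_{i\bar k}\,\partial\sigma^k/\partial S^j)$. The
invertible matrix $\partial\sigma/\partial S$ expresses $d\bar S$ in terms of
$dS$ on the tangent plane of the leaf. Multiplying that plane by a phase
$e^{i\alpha}$ preserves both properties required by (\ref{lagr}) and multiplies
the matrix by $e^{-2i\alpha}$. So $\det H$ is a polynomial of degree $n$ in
$e^{-2i\alpha}$, and it is non-zero for generic $\alpha$.

Finally, if all $F$'s and $R$ vanish, then $H_{ij}=W_{ij}$ for every choice of
leaves. This proves (c).

As an application, consider the theory (\ref{VY}) with propagating condensates
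and an arbitrary K\"ahler potential $K(S,\bar S,U_a,\bar U_a)$. Dualize $S$
alone, at fixed $z_a=U_ae^{b_aS}/M^3$. The superpotential is
$M^3\sum_a\beta_ae^{-b_aS}z_a\log z_a$, and in global supersymmetry its
supersymmetric vacua have $z_a=1/e$. There $H$ is the second derivative of the
corresponding racetrack superpotential (\ref{race}). The dual therefore exists
around every non-degenerate racetrack vacuum, and in particular around every
supersymmetric vacuum of two condensates with $b_1\neq b_2$. This extends the
several-condensate duality of ref.~\cite{BDQQ} to arbitrary analytic corrections
of the kinetic terms.

\section{Conclusions}

The three-form description of the dilaton multiplet does not depend on the PQ
symmetry, even as a symmetry of the kinetic terms alone. It follows from two
facts. Any analytic K\"ahler potential is locally an envelope of real parts of
holomorphic functions, and a chiral superfield which enters a $D$-term
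holomorphically has an algebraic equation of motion. For one multiplet this
identifies the ordinary chiral theories, away from massless supersymmetric
vacua, with the non-degenerate lagrangians $\cF(V,U,\bar U)$ harmonic in $U$.
The axion-dependent corrections to $K$ which accompany several condensates can
then be carried to the dual side exactly, by eqs.~(\ref{finst}) and
(\ref{Grace}).

What we have proved is an equivalence of effective lagrangians, branch by
branch, for chiral theories with at most two derivatives. It does not determine
the non-perturbative K\"ahler potential, nor does it compare regulated partition
functions on spacetimes of non-trivial topology. It does show that no analytic
correction to a positive K\"ahler metric, whatever its origin, can obstruct the
duality around a massive vacuum.

\end{document}
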